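\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Sabidussi's compatibility theorem beyond dominating circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a connected even subgraph $C$ of a graph $G$ is a member of a
$5$-cycle double cover if and only if $G/C$ has a nowhere-zero $4$-flow.
Ulyanov's four-colour form of Sabidussi's conjecture is a case in which
$G-V(C)$ has no edges. We also go beyond the flow condition: a circuit $C$ of a
$2$-edge-connected cubic graph is a member of a $9$-cycle double cover whenever
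each $2$-edge-connected piece of $G-V(C)$ is $3$-edge-colourable or is joined to
the rest of $G$ by at most four edges. As an application of the first theorem,
every bridgeless cubic graph of oddness at most $12$ has a $5$-cycle double
cover. The strong cycle double cover conjecture is not settled in full.
\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges. Degrees count
half-edges. A \emph{cycle} is a set of edges with even degree at every vertex,
and a \emph{circuit} is a nonempty connected $2$-regular subgraph. For a cycle
$C$, let $V(C)$ be the set of ends of its edges, and let $G/C$ be obtained by
contracting those edges. Connected cycles are assumed nonempty. A
\emph{$k$-cycle double cover}, or \emph{$k$-CDC}, is a list of $k$ cycles,
possibly empty, that covers each edge exactly twice.

For a vertex set $X$, we write $\delta(X)$ for the set of edges with exactly one
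end in $X$. The graph $G/X$ is obtained by identifying $X$ to one vertex and
deleting the edges inside $X$. An \emph{$\F_2^r$-flow} assigns vectors to the
edges so that the values on the half-edges at each vertex sum to zero. A
\emph{nowhere-zero $4$-flow} is an $\F_2^2$-flow without zero values.
Identifying vertices preserves such flows and does not create bridges.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be a connected cycle of a graph $G$. The following are equivalent:
\begin{enumerate}
\item $G/C$ has a nowhere-zero $4$-flow;
\item $G$ has a $5$-CDC with $C$ as a member.
\end{enumerate}
When they hold, the other four members can be chosen so that, at each vertex,
their degrees differ by at most two.
\end{thm}

Sabidussi's conjecture \cite{Fl80} asserts that an Eulerian graph without
vertices of degree two decomposes into circuits avoiding all the transitions of
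a given Euler tour. Ulyanov \cite{Ul} proved it by means of an edge colouring
with four colours. His theorem is a case of Theorem~\ref{thm:main} in which $C$
is a circuit and $G-V(C)$ has no edges; see Corollary~\ref{cor:sabidussi}.
Theorem~\ref{thm:main} replaces this assumption by the weakest one possible.

Two other earlier results are close to ours. Goddyn \cite{Go} and Zhang
\cite{Zh} showed that every cycle is a member of a $4$-CDC if $G$ itself has a
nowhere-zero $4$-flow. Hoffmann-Ostenhof, Zhang and Zhang
\cite[Theorem~3.1]{HZZ} obtained a $5$-CDC containing a cycle $C$ from a
nowhere-zero $4$-flow of $G/C$ when $G-E(C)$ is connected.
Theorem~\ref{thm:local} below contains both their theorem and Ulyanov's.

The Petersen graph shows that Theorem~\ref{thm:main} is sharp in two further
respects. Its $9$-circuits satisfy the first condition, but it has no $4$-CDC.
Contracting one of its $2$-factors leaves five parallel edges, which carry a
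nowhere-zero $4$-flow, but no cycle double cover contains that $2$-factor (see
\cite{HZZ}). So neither the number five nor the connectedness of $C$ can be
improved.

With no bound on the number of cycles, the natural goal is the \emph{strong
cycle double cover conjecture}: every circuit of a bridgeless graph is a member
of some cycle double cover \cite{Fl84,HZZ}. OpenAI \cite{OAI} proved that every
bridgeless graph has an $8$-CDC, but that proof does not prescribe a member.
Special cases of the strong conjecture, with restrictions on $G-V(C)$, appear in
\cite{FH,MTZ}. Our second theorem reaches circuits that are not members of any
$5$-CDC. Delete all bridges of the graph $G-V(C)$, and call the vertex sets of
the remaining components its \emph{pieces}.

\begin{thm}\label{thm:pieces}
Let $C$ be a circuit of a $2$-edge-connected cubic graph $G$. Suppose that for
every piece $X$ of $G-V(C)$, either $G[X]$ is $3$-edge-colourable or
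$\card{\delta(X)}\le4$. Then $G$ has a $9$-CDC with $C$ as a member.
\end{thm}

We do not prove the strong conjecture. In a cubic counterexample some piece must
be uncolourable and have at least five boundary edges, and we have not been able
to exclude even the case of exactly five.

Section~\ref{sec:consequences} gives two applications. First, every bridgeless
cubic graph of oddness at most $12$ has a $5$-CDC. Oddness two and four were
treated in \cite{HK,Hu,HM}, and we know of no earlier $5$-CDC theorem for
larger oddness. Second, the strong conjecture holds whenever all components of
$G-V(C)$ have at most $16$ vertices.

The proof of Theorem~\ref{thm:main} uses the parity test and the
Chevalley--Warning count of \cite{Ul} unchanged. The additional observation is
that a whole component of $G-E(C)$, equipped with a flow, can take the place of
a single vertex there. It has three states, and it imposes only one equation
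however large it is. For Theorem~\ref{thm:pieces} we combine this with the flow
lifting theorem of \cite{OAI} and with exchanges of two colours.

\subsection{Statement of AI use}
This paper was written by an AI model. Its proofs have not been formalized.

\section{From double covers to colour parity}\label{sec:parity}

Fix a cycle $D$ of $G$, not necessarily connected, and a set $\Gamma$ of
colours. A \emph{$\Gamma$-labelling} of $(G,D)$ gives one colour to each edge of
$D$ and two distinct colours to each other edge, so that every colour occurs on
an even number of half-edges at every vertex. Its colour classes, together with
$D$, form a $(\card\Gamma+1)$-CDC. Every such cover with $D$ as a member arises
in this way.

We identify $\F_2^2$ additively with the field $\F_4$. For a function $f$ on
$E(G)\setminus D$, let $\partial f(v)$ be the sum of its values over the
half-edges at $v$ that are not in $D$. Thus $f$ is a flow of $G/D$ precisely
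when $\partial f$ vanishes outside $V(D)$ and sums to zero over each component
of $D$.

\begin{lem}\label{lem:necessary}
If $(G,D)$ has an $\F_4$-labelling, then $G/D$ has a nowhere-zero $4$-flow.
\end{lem}

\begin{proof}
For $e\notin D$, let $f(e)\ne0$ be the sum of the two colours of $e$. The
colours at any vertex sum to zero, so $\partial f(v)$ is the sum of the colours
on the half-edges of $D$ at $v$. This is zero for $v\notin V(D)$. Summing over a
component of $D$ counts each of its edges twice, and again gives zero.
\end{proof}

For the converse we need to recognize even multiplicities. Following \cite{Ul},
put
\[
 q(a_1,a_2)=a_1a_2,\qquad \pair ab=a_1b_2+a_2b_1,
\]
so that
\begin{equation}\label{eq:polar}
 q(a+b)=q(a)+q(b)+\pair ab .
\end{equation}

\begin{lem}[{\cite[Lemma 2.2]{Ul}}]\label{lem:parity}
Let $z_1,\dots,z_{2n}\in\F_2^2$ satisfy $\sum z_i=0$ and $\sum q(z_i)=0$. Then
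each vector occurs an even number of times among the $z_i$.
\end{lem}

\begin{proof}
The second equation says that $(1,1)$ has even multiplicity. The first then
gives the same for $(1,0)$ and $(0,1)$. The length is even, so $(0,0)$ has even
multiplicity too.
\end{proof}

The next lemma reduces the choice of all the labels outside $D$ to one condition
for each component of $G-E(D)$. Isolated vertices count as components.

\begin{lem}[Extending across a component]\label{lem:extension}
Let $\chi:D\to\F_4$ and $f:E(G)\setminus D\to\F_4\setminus\{0\}$. Let $b(v)$ be
the sum of $q\circ\chi$ over the half-edges of $D$ at $v$. Suppose that
\begin{enumerate}
\item at every vertex $v$, the sum of $\chi$ over the half-edges of $D$ equals
$\partial f(v)$;
\item $\sum_{v\in V(K)}b(v)=0$ for every component $K$ of $G-E(D)$.
\end{enumerate}
Then $\chi$ extends to an $\F_4$-labelling in which the colours of each edge
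$e\notin D$ sum to $f(e)$.
\end{lem}

\begin{proof}
By the second condition, each component $K$ contains an even number of vertices
with $b(v)=1$. Join them in pairs by paths in $K$ and add the paths modulo two.
This gives $\pi:E(G)\setminus D\to\F_2$ with $\partial\pi=b$.

For $y\ne0$ there are two pairs of the form $\{a,a+y\}$. By \eqref{eq:polar},
\[
 q(a)+q(a+y)=q(y)+\pair ay .
\]
The map $a\mapsto\pair ay$ has kernel $\{0,y\}$, so this expression is $0$ on one
pair and $1$ on the other. Give $e\notin D$ the pair with sum $f(e)$ on which
the expression equals $\pi(e)$.

The list of colours at $v$ has even length, because $D$ is a cycle. Its sum is
$\partial f(v)+\partial f(v)=0$, and its $q$-sum is $b(v)+\partial\pi(v)=0$.
Lemma~\ref{lem:parity} finishes the proof.
\end{proof}

\section{Local flows and their obstruction}\label{sec:obstruction}

\subsection{Colouring the prescribed cycle}

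Let $D_1,\dots,D_r$ be the components of $D$. Call a flow $f$ of $G/D$
\emph{local} if its restriction to each component $K$ of $G-E(D)$, extended by
zero, is again a flow of $G/D$. Equivalently,
\begin{equation}\label{eq:local}
 \sum_{v\in V(K)\cap V(D_j)}\partial f(v)=0\qquad\text{for all $K$ and $j$.}
\end{equation}
Every flow is local if $G-E(D)$ is connected. Every flow is also local if $D$ is
connected. Indeed, the sum of $\partial f$ over $V(K)$ counts each edge of $K$
twice, and $\partial f$ vanishes outside $V(D)$.

Choose an Euler tour and a first edge in each $D_j$. For each $v\in V(D_j)$,
mark one passage of the tour through $v$. Write $u\prec v$ if $u$ and $v$ lie in
the same $D_j$ and the marked passage at $u$ comes first.

Let $f$ be a local nowhere-zero $\F_4$-flow of $G/D$, and put
$y_v=\partial f(v)$. Give the first edge of each tour the colour $0$. Proceed
along the tour, adding $y_v$ to the current colour at the marked passage through
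$v$, and keeping the colour at unmarked passages. The $y_v$ sum to zero on
$D_j$, so we return to the colour $0$. This defines $\chi:D\to\F_4$.

The two half-edges of an unmarked passage have the same colour. Those of the
marked passage at $v$ have colours $x_v$ and $x_v+y_v$, where
$x_v=\sum_{u\prec v}y_u$. Hence the first condition of
Lemma~\ref{lem:extension} holds, and
\[
 b(v)=q(y_v)+\sum_{u\prec v}\pair{y_v}{y_u}\qquad(v\in V(D)).
\]

\subsection{The equation of a component}

Sum the last formula over $V(K)\cap V(D)$. By \eqref{eq:polar} and
\eqref{eq:local}, the terms that involve only vertices of $K$ add up to
\[
 \sum_{j=1}^r q\Bigl(\sum_{v\in V(K)\cap V(D_j)}y_v\Bigr)=0 .
\]
Since $b$ vanishes outside $V(D)$, we are left with
\begin{equation}\label{eq:obstruction}
 \sum_{v\in V(K)}b(v)
 =\sum_{L\ne K}\ \sum_{\substack{v\in V(K),\ u\in V(L)\\ u\prec v}}
   \pair{y_v}{y_u},
\end{equation}
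where $L$ ranges over the other components of $G-E(D)$. We must alter $f$ so
that the right side vanishes for all $K$.

\section{Balancing the components}\label{sec:balancing}

Give each component $K$ a \emph{state} $t_K\in\F_4\setminus\{0\}$, and multiply
$f$ by $t_K$ on the edges of $K$. Since $f$ is local, the result $f_t$ is again
a local nowhere-zero flow. For $K\ne L$ and $t,s\in\F_4$, define
\[
 \beta_{KL}(t,s)=\sum_{\substack{v\in V(K),\ u\in V(L)\\ u\prec v}}
   \pair{t\,y_v}{s\,y_u},
\]
where $y=\partial f$ refers to the original flow. For the flow $f_t$, the right
side of \eqref{eq:obstruction} is $\sum_{L\ne K}\beta_{KL}(t_K,t_L)$.

\begin{lem}\label{lem:symmetry}
Each $\beta_{KL}$ is $\F_2$-bilinear, and $\beta_{KL}(t,s)=\beta_{LK}(s,t)$.
\end{lem}

\begin{proof}
Bilinearity is immediate. Two distinct vertices are comparable under $\prec$
exactly when they belong to a common $D_j$. Therefore
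\[
 \beta_{KL}(t,s)+\beta_{LK}(s,t)
 =\sum_{j=1}^r\Bigl\langle\, t\sum_{v\in V(K)\cap V(D_j)}y_v,\
   s\sum_{u\in V(L)\cap V(D_j)}y_u\Bigr\rangle ,
\]
which is zero by \eqref{eq:local}.
\end{proof}

The existence of suitable states is now Ulyanov's balancing lemma. We recall his
argument for completeness.

\begin{lem}[{\cite[Lemma 5.1]{Ul}}]\label{lem:balancing}
Let $U$ be a finite set. For distinct $K,L\in U$, let
$\beta_{KL}:\F_2^2\times\F_2^2\to\F_2$ be bilinear, with
$\beta_{KL}(t,s)=\beta_{LK}(s,t)$. Then there are nonzero vectors $t_K$ such
that $\sum_{L\ne K}\beta_{KL}(t_K,t_L)=0$ for every $K\in U$.
\end{lem}

\begin{proof}
For $S\subseteq U$, count the solutions in which $t_K$ is arbitrary for $K\in S$
and zero otherwise. The equations indexed outside $S$ are then trivial. By
symmetry, the remaining equations sum to zero. For $S\ne\varnothing$ we thus
have at most $\card S-1$ equations of degree at most two in $2\card S$ binary
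variables. The Chevalley--Warning theorem says that polynomials over $\F_2$ have
an even number of common zeros if their degrees sum to less than the number of
variables. So the count is even. For $S=\varnothing$ it is one. By
inclusion--exclusion, the number of solutions with no zero state is odd.
\end{proof}

\section{Completing the cover}\label{sec:completion}

We first record the general form of the construction. Its control over the sums
of the pairs will be needed in Section~\ref{sec:pieces}.

\begin{thm}\label{thm:local}
Let $D$ be a cycle of $G$, and let $f$ be a local nowhere-zero $\F_4$-flow of
$G/D$. Then there are nonzero scalars $t_K\in\F_4$, one for each component $K$
of $G-E(D)$, and an $\F_4$-labelling of $(G,D)$ in which the colours of each
edge $e$ of $K$ sum to $t_Kf(e)$. In particular, $D$ is a member of a $5$-CDC.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:symmetry} and~\ref{lem:balancing} give nonzero states for which
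\eqref{eq:obstruction}, applied to $f_t$, vanishes on every component. The
colouring of $D$ constructed from $f_t$ then satisfies both conditions of
Lemma~\ref{lem:extension}.
\end{proof}

It remains to even out the degrees. This is the usual exchange argument for
equitable edge colourings. Let $d_\alpha(v)$ be the degree of $v$ in the colour
$\alpha$.

\begin{lem}\label{lem:equalize}
If $(G,D)$ has a $\Gamma$-labelling, then it has one in which
$\card{d_\alpha(v)-d_\beta(v)}\le2$ for all vertices $v$ and all
$\alpha,\beta\in\Gamma$.
\end{lem}

\begin{proof}
Choose a labelling minimizing $\sum_v\sum_\gamma d_\gamma(v)^2$, and suppose
that $d_\alpha(w)\ge d_\beta(w)+4$. Consider the edges that carry exactly one of
$\alpha,\beta$. At each vertex, match as many of their $\alpha$-half-edges as
possible with their $\beta$-half-edges, and detach each matched pair to a new
vertex of degree two. An original vertex $v$ retains
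$k_v=\card{d_\alpha(v)-d_\beta(v)}$ half-edges, all of the more frequent of the
two colours. Each $k_v$ is even, so the resulting graph has a circuit through
$w$.

Interchange $\alpha$ and $\beta$ on this circuit. Matched pairs cause no change
in the degrees. At each original vertex of the circuit, two half-edges pass from
the more frequent colour to the other. We therefore obtain a labelling in which
$k_v\ge2$ has been replaced by $\card{k_v-4}\le k_v$ at these vertices, with
strict inequality at $w$. As $d_\alpha(v)+d_\beta(v)$ is unchanged, this
contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:necessary} shows that the second condition implies the first.
Since $C$ is connected, every flow of $G/C$ is local, and
Theorem~\ref{thm:local} gives the converse. The last assertion is
Lemma~\ref{lem:equalize}.
\end{proof}

We recover the main theorem of \cite{Ul}, with colour classes as nearly equal as
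parity permits.

\begin{cor}\label{cor:sabidussi}
Let $T=(e_0,\dots,e_{m-1})$ be an Euler tour of a graph $G$ of minimum degree at
least four. The edges of $G$ can be four-coloured so that cyclically consecutive
edges of $T$ have different colours and, at each vertex, the four colour degrees
are even and differ by at most two.
\end{cor}

\begin{proof}
Form a circuit $C$ with edges $e_0,\dots,e_{m-1}$ in this order, and let $p_i$
be its vertex between $e_{i-1}$ and $e_i$. Add the vertices of $G$, and join
$p_i$ to the vertex at which $T$ passes from $e_{i-1}$ to $e_i$. Call this graph
$H$. In $H/C$, each vertex of $G$ is joined to the contracted vertex by at least
two parallel edges. So $H/C$ has a nowhere-zero $4$-flow, and
Theorem~\ref{thm:main} applies.

In the resulting labelling, parity at $p_i$ forces $e_{i-1}$ and $e_i$ to carry
the two distinct colours of the third edge at $p_i$. Consequently a vertex of
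$G$ has the same colour degrees in $G$ as in $H$.
\end{proof}

\section{Pieces without a $4$-flow}\label{sec:pieces}

In this section $\Gamma=\F_2^3$. We use the following result of OpenAI
\cite{OAI}; proofs are also given in \cite{Oum} and \cite[Section~3.2]{HS}.

\begin{thm}[Flow lifting]\label{thm:lifting}
Let $x$ be a nowhere-zero $\F_2^3$-flow of a loopless cubic graph $N$. Then
$(N,\varnothing)$ has a $\Gamma$-labelling in which the colours of each edge $e$
sum to $x(e)$. Moreover, every bridgeless graph has an $8$-CDC.
\end{thm}

It is convenient to regard a pair of colours as an edge of a loopless graph with
vertex set $\Gamma$. Two pairs in which each colour occurs evenly are equal, and
three such pairs form a triangle. In each case the configuration is unique up to
permuting the colours. This gives the familiar reduction across small cuts.

\begin{lem}\label{lem:small-cut}
Let $C$ be a cycle of a bridgeless graph $G$, and let
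$X\subseteq V(G)\setminus V(C)$ satisfy $\card{\delta(X)}\in\{2,3\}$. Then any
assignment of pairs to $\delta(X)$ in which each colour occurs evenly extends to
the edges inside $X$, with even colour degrees at all vertices of $X$. In
particular, every $\Gamma$-labelling of $(G/X,C)$ extends to $(G,C)$.
\end{lem}

\begin{proof}
Take an $8$-CDC of the bridgeless graph $G/(V(G)\setminus X)$, and permute its
colours to match the given pairs.
\end{proof}

\subsection{Patterns on four edges}

Let $G$ be a bridgeless cubic graph. Fix a vertex set $X$ such that $G[X]$ is
$2$-edge-connected and $\delta(X)=\{e_1,e_2,e_3,e_4\}$. Let $v_i$ be the end of
$e_i$ in $X$. These four vertices are distinct, since $G[X]$ has minimum degree
at least two.

A \emph{pattern} is a list $(P_1,P_2,P_3,P_4)$ of pairs from $\Gamma$ in which
each colour occurs evenly. It is \emph{accepted} by $X$ if, with $P_i$ placed on
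$e_i$, it extends to pairs on the edges inside $X$ with even colour degrees at
all vertices of $X$. As a graph on $\Gamma$, a pattern is a $4$-circuit or a
union of two digons. Let $\mu$ range over the three partitions of $\{1,2,3,4\}$
into two pairs. Up to permuting colours there are ten types of pattern:
\begin{center}
\begin{tabular}{ll}
$I$ & all four pairs are identical;\\
$A_\mu$ & two digons, given by $\mu$, with no common colour;\\
$M_\mu$ & two digons, given by $\mu$, with exactly one common colour;\\
$O_\mu$ & a $4$-circuit whose opposite edges are paired by $\mu$.
\end{tabular}
\end{center}
Acceptance depends only on the type.

An \emph{$X$-flow} assigns nonzero vectors of $\F_2^3$ to all edges with an end
in $X$, with sum zero at each vertex of $X$. We construct two kinds by adapting
Jaeger's proof of the $8$-flow theorem \cite{Ja}. Recall the theorem of
Nash-Williams and Tutte \cite{NW,Tu}: a graph has three edge-disjoint spanning
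trees if every partition of its vertices into $p$ parts is crossed by at least
$3(p-1)$ edges.

\begin{lem}\label{lem:flows}
For any numbering of the boundary edges, there are
\begin{enumerate}
\item an $X$-flow with values $(a,a,b,b)$ on $(e_1,e_2,e_3,e_4)$, where $a\ne b$;
\item an $X$-flow with four distinct values on the boundary edges.
\end{enumerate}
\end{lem}

\begin{proof}
For the first assertion, let $N$ be $G[X]$ with new edges $g=v_1v_2$ and
$g'=v_3v_4$. For the second, let $N$ be $G[X]$ with a new vertex $z$ joined to
each $v_i$ by $e_i$. We look for suitable nowhere-zero flows of $N$.

In both cases, a cut of $N$ with at most two edges consists of two edges of
$G[X]$. If there is such a cut, contract one of its edges. This preserves the
$2$-edge-connectivity of $G[X]$, and a nowhere-zero flow lifts back by giving
the contracted edge the value of the other. So we may assume that all cuts of
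$N$ have at least three edges. We use repeatedly that arbitrary values outside a
spanning tree extend to a flow.

For the first assertion, double every edge of $N$ and delete both copies of $g$.
A partition into $p\ge2$ parts is crossed by at least $3p-2$ edges. Hence $N$
has spanning trees $T_1,T_2,T_3$ that avoid $g$ and have no edge common to all
three. We may assume that $g'\notin T_1$. Let $x_i$ be the $\F_2$-flow equal to
$1$ outside $T_i$, with the single exception $x_1(g)=0$. Then $x=(x_1,x_2,x_3)$
is nowhere zero and $x(g)\ne x(g')$, as required.

For the second assertion, double all edges of $N$ except $e_1,\dots,e_4$.
Consider a partition into $p\ge2$ parts crossed by $k$ of these four edges. The
part containing $z$ has at least $k$ boundary edges in $N$, and the other parts
have at least three each. So after doubling, the partition is crossed by at
least $3(p-1)+k-k=3(p-1)$ edges. We obtain spanning trees $T_1,T_2,T_3$ of $N$
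with no edge common to all three, such that each $e_i$ lies in at most one of
them. Each tree meets $z$, so we may assume that $T_1$ and $T_2$ contain one
$e_i$ each and that $T_3$ contains at most two.

Let $x_3$ be the $\F_2$-flow equal to $1$ outside $T_3$. Its values on
$(e_1,\dots,e_4)$ form a nonzero vector of even weight. For $i=1,2$, there is an
$\F_2$-flow $x_i$ equal to $1$ on the edges of $N-z$ outside $T_i$ and equal to
any prescribed vector of even weight on $(e_1,\dots,e_4)$. Choose these two
vectors so that the three form a basis of the even-weight subspace of $\F_2^4$.
Then $x=(x_1,x_2,x_3)$ is nonzero on $N-z$, and any three of the $x(e_i)$ are
linearly independent.
\end{proof}

\begin{lem}\label{lem:accepted}
At least one of the following holds:
\begin{enumerate}
\item[\rm(a)] $X$ accepts $M_\mu$ and $O_\mu$ for some $\mu$;
\item[\rm(b)] $X$ accepts $I$ and all three types $A_\mu$;
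\item[\rm(c)] $X$ accepts all three types $A_\mu$ and all three types $O_\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
We complete $G[X]$ to a loopless cubic graph in several ways and apply
Theorem~\ref{thm:lifting}. Each application yields an accepted pattern in which
the colours of $P_i$ sum to the flow value on $e_i$.

\emph{Step 1: for each $\mu$, at least two of $A_\mu,M_\mu,O_\mu$ are accepted.}
Let $\mu=12|34$, and take an $X$-flow with boundary values $(a,a,b,b)$,
$a\ne b$. A pattern with these sums has type $A_\mu$, $M_\mu$ or $O_\mu$. It
suffices to exclude each of the three types by a suitable completion.

First add the edges $v_1v_2$ and $v_3v_4$, with values $a$ and $b$. Then
$P_1=P_2$, which excludes $O_\mu$.

Next let $e_1,e_3$ end at a new vertex $u$, let $e_2,e_4$ end at a new vertex
$u'$, and add $uu'$ with value $a+b$. The pairs at $u$ form a triangle, so $P_1$
meets $P_3$. This excludes $A_\mu$.

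Finally let $e_i$ end at $u_i$ on a new circuit $u_1u_3u_2u_4$. Choose $c$
outside the span $W$ of $a,b$, and give $u_4u_1,\ u_1u_3,\ u_3u_2,\ u_2u_4$ the
values $c,\ c+a,\ c+a+b,\ c+b$. Suppose that the resulting pattern has type
$M_\mu$, say
\[
 P_1=P_2=\{\gamma,\gamma+a\},\qquad P_3=P_4=\{\gamma,\gamma+b\}.
\]
Each edge of the new circuit has exactly one colour in $\gamma+W$. The triangle
at $u_i$ shows that, for the two circuit edges at $u_i$, these colours are the
two elements of $P_i$. For $u_1u_3$ the colour must lie in $P_1\cap P_3$, and
for $u_4u_1$ it must lie in $P_1\cap P_4$. Both are therefore $\gamma$, a
contradiction at $u_1$. This excludes $M_\mu$.

\emph{Step 2: at least two of the three types $O_\mu$ are accepted.}
Take an $X$-flow with distinct boundary values. Given $\mu$, attach its two
pairs of boundary edges to two new adjacent vertices. The flow extends to a
nonzero value on the edge between them. The resulting pattern has four distinct
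pairs, so it is a $4$-circuit. Edges paired by $\mu$ share a colour, so its type
is $O_\nu$ with $\nu\ne\mu$. As $\mu$ was arbitrary, the claim follows.

\emph{Step 3: if $M_\mu$ is accepted, then so is $I$ or another $M_\nu$.}
Extend the pattern $P_1=P_2=\{\gamma,\alpha\}$, $P_3=P_4=\{\gamma,\beta\}$ over
$X$. Every vertex of $X$ meets zero or two edges carrying exactly one of
$\alpha,\beta$. Follow these edges from $e_1$ until another boundary edge is
reached, and interchange $\alpha$ and $\beta$ on all the edges traversed. If the
last edge is $e_2$, the new pattern has type $I$. Otherwise it has type $M_\nu$
with $\nu\ne\mu$.

Now suppose that (a) fails. By Step~1, every $A_\mu$ is accepted, and so is
exactly one of $M_\mu,O_\mu$ for each $\mu$. By Step~2, at most one $M_\mu$ is
accepted. If there is one, Step~3 gives (b). If there is none, (c) holds.
\end{proof}

\subsection{Restoring the pieces}

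\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
Let $G'$ be obtained from $G$ by identifying each uncolourable piece $X$ to a
vertex $w_X$ and deleting the edges inside it. Then $w_X$ has degree two, three
or four. For each piece of the last kind, fix an alternative of
Lemma~\ref{lem:accepted} that holds.

For each piece separately, we choose nonzero values in $\F_4$ on the edges of
$G'$ that meet it, with zero sum at its vertices. Let $\omega\in\F_4\setminus\F_2$.
\begin{itemize}
\item For a colourable piece, colour its edges with $1,\omega,\omega^2$, and give
the boundary edges the colours missing at their ends in the piece.
\item At a vertex $w_X$ of degree two or three, use $(1,1)$ or
$(1,\omega,\omega^2)$.
\item In alternative (a), use $1$ on one pair of $\mu$ and $\omega$ on the other.
\item In alternatives (b) and (c), use $1$ on all four edges.
\end{itemize}
The pieces and the edges between them form a forest. Working outwards from a
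root of each tree, multiply the values of each piece by a nonzero scalar so that
they agree on the edge to its parent. Give the chords of $C$ the value $1$. The
values sum to zero at every vertex outside $C$, and hence also at the contracted
vertex of $G'/C$. We have constructed a nowhere-zero flow of $G'/C$.

Apply Theorem~\ref{thm:local} to obtain an $\F_4$-labelling of $(G',C)$. All
edges at $w_X$ lie in one component of $G'-E(C)$, so their values are multiplied
by the same scalar. In alternative (a), the pattern at $w_X$ therefore has sums
$(a,a,b,b)$ with $a\ne b$, paired according to $\mu$. Two pairs in $\F_4$ with
different sums must meet, so its type is $M_\mu$ or $O_\mu$. In alternative (b),
all four sums are equal, so the type is $I$ or some $A_\nu$. In both cases $X$
accepts the pattern.

Regard $\F_4$ as a subset of $\Gamma$. Restore all these pieces, and use
Lemma~\ref{lem:small-cut} to restore those with two or three boundary edges.
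This gives a $\Gamma$-labelling of a graph in which only the pieces of
alternative (c) remain contracted.

Apply Lemma~\ref{lem:equalize} to this graph. At a remaining vertex $w_X$, the
eight colour degrees are even and sum to eight. Some colour thus has degree zero,
and so every colour has degree at most two. The pattern at $w_X$ has type
$A_\nu$ or $O_\nu$, and is accepted. Restoring these last pieces gives a
$\Gamma$-labelling of $(G,C)$, which is the required $9$-CDC.
\end{proof}

In particular, the conclusion holds whenever each component of $G-V(C)$ sends at
most four edges to $C$. Indeed, $G$ is bridgeless, so distinct boundary edges of
a piece lead through the forest of pieces to distinct edges ending on $C$.

\section{Consequences for cycle double covers}\label{sec:consequences}

A graph is \emph{contractible to the Petersen graph} if its vertices can be
partitioned into ten connected sets so that the edges between different sets
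form exactly the Petersen graph. We use two known theorems.
\begin{itemize}
\item Chen, Lai, Li, Li and Mao \cite{CLLLM}: in a $3$-edge-connected graph that
is not contractible to the Petersen graph, any set of at most $12$ vertices lies
in a connected even subgraph.
\item Lai \cite{Lai}: a $2$-edge-connected simple graph with at most $17$
vertices has a nowhere-zero $4$-flow or is contractible to the Petersen graph.
\end{itemize}
The second statement extends to multigraphs. Loops are irrelevant, and a
nowhere-zero $4$-flow lifts through the contraction of two parallel edges, since
every element of $\F_4$ is a sum of two nonzero elements.

The \emph{oddness} of a bridgeless cubic graph is the least number of odd
circuits in a $2$-factor.

\begin{cor}\label{cor:oddness}
Let $G$ be a bridgeless graph with a set $S$ of at most $12$ vertices such that
$G/S$ has a nowhere-zero $4$-flow. Then $G$ has a $5$-CDC. In particular, a
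bridgeless cubic graph has a $5$-CDC if it becomes $3$-edge-colourable after
deleting at most $12$ vertices, and hence if its oddness is at most $12$.
\end{cor}

\begin{proof}
The hypothesis passes to components and is preserved by identifying vertices. We
use induction on $\card{V(G)}$. We may assume that $G$ is connected and has at
least two vertices, and, by enlarging $S$, that $\card S\ge2$.

If $\{e,e'\}$ is an edge-cut, take a $5$-CDC of $G/e$ and add $e$ to the two
members containing $e'$. So assume that $G$ is $3$-edge-connected. Suppose that
$\card{\delta(X)}=3$, where $X$ and its complement both have at least two
vertices. Then $G/X$ and $G/(V(G)\setminus X)$ have $5$-CDCs by induction. After
a permutation of their members these agree on $\delta(X)$, and they combine to a
$5$-CDC of $G$. So assume that there is no such $X$.

If $G$ is contractible to the Petersen graph, each of the ten sets is now a
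single vertex, and $G$ is the Petersen graph, possibly with loops. Let $C$ be a
$9$-circuit in this case. Otherwise \cite{CLLLM} gives a connected cycle $C$
with $S\subseteq V(C)$. In both cases $G/C$ has a nowhere-zero $4$-flow, and
Theorem~\ref{thm:main} applies.

Now let $G$ be cubic. A $3$-edge-colouring of $G-S$ by the nonzero elements of
$\F_4$ extends to a nowhere-zero flow of $G/S$: give the edges of $\delta(S)$
the colours missing at their ends outside $S$. Finally, let $S$ contain one
vertex from each odd circuit of a $2$-factor. Outside $S$, the $2$-factor can be
coloured with two colours and the complementary matching with a third.
\end{proof}

\begin{cor}\label{cor:small}
Let $C$ be a connected cycle of a $2$-edge-connected graph $G$. If every
component of $G-V(C)$ has at most $16$ vertices, then $C$ is a member of a
$9$-CDC. If every component has at most $8$ vertices, then $C$ is a member of a
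$5$-CDC.
\end{cor}

\begin{proof}
For the vertex set $Y$ of a component of $G-V(C)$, put
$N_Y=G/(V(G)\setminus Y)$. This is a $2$-edge-connected graph with $\card Y+1$
vertices. If every $N_Y$ has a nowhere-zero $4$-flow, then so does $G/C$, and
Theorem~\ref{thm:main} gives a $5$-CDC.

Otherwise, by Lai's theorem, some $N_Y$ is contractible to the Petersen graph.
This requires $\card Y\ge9$, which proves the second assertion. Let
$X\subseteq Y$ be the union of the nine sets that do not contain the identified
vertex. Then $\card{\delta(X)}=3$. By induction on the number of vertices,
$(G/X,C)$ has a labelling with eight colours. Lemma~\ref{lem:small-cut} extends
it to $G$.
\end{proof}

The bound $8$ is best possible. Replace a vertex of the Petersen graph by a
triangle $C$. Nine vertices lie outside $C$, and contracting $C$ gives back the
Petersen graph. By Theorem~\ref{thm:main}, no $5$-CDC has $C$ as a member.

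\end{document}
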